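\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\z}{\zeta}
\newcommand{\f}{\varphi}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\dg}{\mathfrak D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Differentiability of functions of contractions]
{A short proof of the differentiability theorem for functions of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peller proved that if $\f$ is an analytic function in the Besov class
$B^n_{\infty1}$, then the map $T\mapsto\f(T)$ is $n$ times differentiable in
norm along each segment of Hilbert space contractions, and he expressed the
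derivatives as multiple operator integrals. We give a short self-contained
proof. The required tensor product estimate for divided differences is
obtained, for all $n$ at once and with an explicit constant, from the maximum
principle and a geometric series.
\end{abstract}

\maketitle

\section{\bf Introduction}

This note gives a short proof of the main theorem of Peller's paper
\cite{Pe3} on derivatives of functions of contractions.

Let $C_A$ be the disk-algebra, and let $\|\cdot\|_\infty$ be the supremum norm
on the unit circle $\T$. For a contraction $T$ on Hilbert space, the operator
$\f(T)$ is defined for all $\f\in C_A$ and satisfies von Neumann's inequality
$\|\f(T)\|\le\|\f\|_\infty$. Two contractions $T$ and $R$ are joined by the
segment of contractions
\begin{equation}\label{Tt}
T_t=T+t(R-T),\qquad 0\le t\le1,
\end{equation}
and one asks how smooth the function $t\mapsto\f(T_t)$ is.

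For self-adjoint operators the question goes back to Daletskii and Krein
\cite{DK}, who wrote the first derivative as a double operator integral of the
divided difference $\dg\f$. Birman and Solomyak \cite{BS} weakened their
assumptions, and Peller showed in \cite{Pe1} that the condition
$\f\in B^1_{\infty1}$ suffices. Higher derivatives were studied by Sten'kin
\cite{S} and then, for $\f\in B^n_{\infty1}$, in \cite{Pe2}. Contractions were
treated in \cite{Pe3}: if $\f\in(B^n_{\infty1})_+$, then the $n$th derivative
of $\f(T_t)$ exists in norm and equals $n!$ times a multiple operator integral
of $\dg^n\f$ with respect to the semi-spectral measure of $T_t$.

The difficult point is that $\dg^n\f$ belongs to a projective tensor product,
which is what gives the integral its meaning. In \cite{Pe3} this is taken from
\cite{Pe1} and \cite{Pe2}. The argument in \cite[\S\,4]{Pe2} splits the Taylor
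series of $\dg^n\f$ into $n+1$ weighted parts, rewrites each part in terms of
backward shifts and Fourier multipliers, and proves a uniform $L^1$ bound for
the kernels of the multipliers. The derivatives are then computed in
\cite{Pe3} one order at a time from perturbation formulae.

Later work has simplified parts of this picture. For first order norm
estimates one can use the sharp operator Bernstein inequalities of Aleksandrov
and Peller, see \cite{AP}. For bounded self-adjoint operators, Nikitopoulos
\cite{N1}, \cite{N2} replaced the perturbation formulae by polynomial
approximation, a method already present in \cite{DK}. His treatment of Besov
classes still rests on Peller's tensor product estimate.

Our contribution is an elementary proof of that estimate on the circle, in the
form
\begin{equation}\label{intro}
\|\dg^np\|_{C(\T)\hat\otimes\cdots\hat\otimes C(\T)}
\le\frac{(1+e)^n}{n!}\,N^n\|p\|_\infty,\qquad \deg p\le N.
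\end{equation}
We multiply the $j$th variable of $\dg^np$ by $\lambda^j$. When
$|\lambda|=1+1/N$, the variables lie on different circles, and Lagrange's
formula can be estimated term by term. The maximum principle then brings us
back to $\lambda=1$. No Fourier multipliers, perturbation formulae or induction
on $n$ are involved.

We have not found this argument in the literature, but its ingredients are
classical. The radius $1+1/N$ comes from the proof of Bernstein's inequality
(with an extra factor $e$) by Cauchy's estimate. The geometric series is the
one that solves the equation $AX-XB=Y$ when the spectra of $A$ and $B$ are
separated by a circle, see \cite[\S\,VII.2]{B}. The use of dyadic blocks and
the definition of multiple operator integrals are Peller's, and the passage
from polynomials to general functions follows \cite{DK} and \cite{N1}.

In \S\,2 we recall the definitions. Inequality \eqref{intro} is proved in
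\S\,3, and the main theorem in \S\,4. In \S\,5, which is not needed for the
main theorem, we recover the Hilbert--Schmidt result of \cite{Pe3}.

\section{\bf Preliminaries}

{\bf 2.1. Besov spaces.}
Let $w$ be the continuous function that vanishes outside $[1/2,2]$, equals $1$
at $1$, and is linear on $[1/2,1]$ and on $[1,2]$. The dyadic blocks of a
function $\f\in C_A$ are
$$
\f_0(z)=\hat\f(0)+\hat\f(1)z,\qquad
\f_m(z)=\sum_{d\ge0}w(2^{-m}d)\,\hat\f(d)z^d,\quad m\ge1.
$$
Thus $\f_m$ is a polynomial of degree at most $2^{m+1}$. For an integer
$n\ge1$, the class $(B^n_{\infty1})_+$ is defined by the condition
\begin{equation}\label{bes}
\|\f\|_{B^n_{\infty1}}=\sum_{m\ge0}2^{mn}\|\f_m\|_\infty<\infty.
\end{equation}
In this case $\f=\sum_m\f_m$ uniformly on $\T$.

\medskip

{\bf 2.2. Divided differences.}
At distinct points $z_0,\dots,z_n$ of $\C$, the divided difference of order
$n$ is given by Lagrange's formula
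\begin{equation}\label{lag}
(\dg^nf)(z_0,\dots,z_n)=\sum_{j=0}^nf(z_j)\prod_{k\ne j}\frac1{z_j-z_k}.
\end{equation}
In particular, $\dg^0f=f$. For monomials one has the familiar identity
\begin{equation}\label{mon}
(\dg^nz^d)(z_0,\dots,z_n)=\sum_{d_0+\cdots+d_n=d-n}z_0^{d_0}\cdots z_n^{d_n},
\end{equation}
where the $d_j$ are nonnegative integers and an empty sum is zero. So for a
polynomial $p$, we regard $\dg^np$ as a polynomial on $\C^{n+1}$. For a
function $f$ on $\T$, the symbol $\dg^nf$ denotes the continuous extension of
\eqref{lag} to $\T^{n+1}$, when it exists.

\medskip

{\bf 2.3. Projective tensor products.}
Let $V_n=C(\T)\hat\otimes\cdots\hat\otimes C(\T)$, with $n+1$ factors, be the
space of functions on $\T^{n+1}$ of the form
\begin{equation}\label{rep}
\Phi(\z_0,\dots,\z_n)=\sum_{i\ge0}f_{0,i}(\z_0)\cdots f_{n,i}(\z_n),\qquad
\sum_{i\ge0}\|f_{0,i}\|_\infty\cdots\|f_{n,i}\|_\infty<\infty,
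\end{equation}
where $f_{j,i}\in C(\T)$. The norm $\|\Phi\|_{V_n}$ is the infimum of the last
sum over all such representations, and it dominates the supremum norm.
Absolutely convergent series can be added and multiplied term by term, so $V_n$
is a Banach algebra under pointwise operations (the Varopoulos algebra).

\medskip

{\bf 2.4. Semi-spectral measures and multiple operator integrals.}
Let $T$ be a contraction on a Hilbert space $\h$. By Sz.-Nagy's theorem
\cite{SNF}, there is a unitary operator $U$ on a space $\K\supset\h$ such that
$T^d=P_\h U^d|\h$ for all $d\ge0$. The compression $\E=P_\h E_U(\cdot)|\h$ of
its spectral measure is the {\it semi-spectral measure} of $T$. It is
determined by its moments $\int\z^d\,d\E=T^d$, $d\ge0$. For $f\in C(\T)$ we
write
$$
f[\E]=\int_\T f\,d\E=P_\h f(U)|\h.
$$
Then $\|f[\E]\|\le\|f\|_\infty$, and $f[\E]=f(T)$ if $f\in C_A$.

For $\Phi$ as in \eqref{rep} and bounded operators $Q_1,\dots,Q_n$ on $\h$,
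put
\begin{equation}\label{moi}
\int\!\cdots\!\int\Phi\,d\E(\z_0)\,Q_1\,d\E(\z_1)\cdots Q_n\,d\E(\z_n)
=\sum_{i\ge0}f_{0,i}[\E]\,Q_1\,f_{1,i}[\E]\cdots Q_n\,f_{n,i}[\E].
\end{equation}
The definition in \cite{Pe3} admits more general representations of $\Phi$,
with integrals in place of sums. Since \eqref{rep} is one of them,
\eqref{moi} is the same operator as in \cite{Pe3}. That the definition is
consistent is well known (see \cite{Pe2}, \cite{ACDS}, \cite{Pe3}); we include
the usual rank one argument.

\begin{lem}\label{def}
The operator \eqref{moi} does not depend on the representation \eqref{rep}.
It is linear in $\Phi$, and its norm is at most
$\|\Phi\|_{V_n}\|Q_1\|\cdots\|Q_n\|$.
\end{lem}

\Pf Denote the sum in \eqref{moi} by $S$. If $Q_j=(\cdot,u_j)v_j$ for
$1\le j\le n$, then for all $u_0,v_{n+1}\in\h$,
$$
(Sv_{n+1},u_0)=\int_{\T^{n+1}}\Phi\,d(\mu_0\times\cdots\times\mu_n),
\qquad\mu_j=(\E(\cdot)v_{j+1},u_j).
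$$
Hence $S$ is independent of the representation when the $Q_j$ have rank one,
and so when they have finite rank. In general, replace $Q_j$ by $PQ_j$, where
$P$ runs through the net of finite rank orthogonal projections. Each term of
the series converges strongly as $P\to I$, and the series converges in norm
uniformly in $P$. So independence persists in the limit. The other two
assertions now follow from \eqref{moi}. $\bl$

\section{\bf A Bernstein type inequality for divided differences}

\begin{thm}\label{ber}
Let $n\ge0$ and $N\ge1$. If $p$ is a polynomial of degree at most $N$, then
$$
\|\dg^np\|_{V_n}\le\frac{(1+e)^n}{n!}\,N^n\|p\|_\infty.
$$
\end{thm}

\Pf For $\lambda\in\C$, define $G(\lambda)\in V_n$ by
$$
G(\lambda)(\z_0,\dots,\z_n)=(\dg^np)(\z_0,\lambda\z_1,\dots,\lambda^n\z_n).
$$
By \eqref{mon}, $G$ is a polynomial in $\lambda$ with coefficients in $V_n$,
and $G(1)=\dg^np$. Put $r=1+1/N$. By the maximum principle, applied to
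$\ell\circ G$ for linear functionals $\ell$ of norm one, it suffices to prove
the required bound for $\|G(\lambda)\|_{V_n}$ when $|\lambda|=r$.

Fix such a $\lambda$. The points $\lambda^j\z_j$ have distinct moduli $r^j$,
so \eqref{lag} applies at every point of $\T^{n+1}$:
\begin{equation}\label{G}
G(\lambda)=\sum_{j=0}^np(\lambda^j\z_j)
\prod_{k\ne j}\frac1{\lambda^j\z_j-\lambda^k\z_k}.
\end{equation}
The maximum principle for $z^Np(1/z)$ gives $|p(z)|\le|z|^N\|p\|_\infty$ for
$|z|\ge1$. Since $p(\lambda^j\z_j)$ is a function of one variable,
$$
\|p(\lambda^j\z_j)\|_{V_n}\le r^{jN}\|p\|_\infty\le e^j\|p\|_\infty.
$$
For $j>k$, the geometric series gives
$$
\left\|\frac1{\lambda^j\z_j-\lambda^k\z_k}\right\|_{V_n}
=\Bigg\|\sum_{i\ge0}\frac{(\lambda^k\z_k)^i}{(\lambda^j\z_j)^{i+1}}\Bigg\|_{V_n}
\le\frac1{r^j-r^k}\le\frac N{j-k}.
$$
Interchanging $j$ and $k$ only changes the sign of this function. As $V_n$ is
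a Banach algebra and $\prod_{k\ne j}|j-k|=j!\,(n-j)!$, we conclude from
\eqref{G} that
$$
\|G(\lambda)\|_{V_n}\le N^n\|p\|_\infty\sum_{j=0}^n\frac{e^j}{j!\,(n-j)!}
=\frac{(1+e)^n}{n!}\,N^n\|p\|_\infty.\quad\bl
$$

\medskip

{\bf Remark.} For fixed $n$ and $N\to\infty$, the bound is sharp up to the
factor $(1+e)^n$, because $(\dg^nz^N)(1,\dots,1)=\binom Nn$. A direct estimate
of the Cauchy integral for $\dg^np$ over the circle $|z|=r$ gives only
$N^{n+1}$: that integral has $n+1$ singular factors, while each term of
\eqref{G} has $n$.

\begin{cor}\label{ten}
If $\f\in(B^n_{\infty1})_+$, then $\dg^n\f\in V_n$ and
$\dg^n\f=\sum_m\dg^n\f_m$ in the norm of $V_n$.
\end{cor}

\Pf By Theorem \ref{ber} with $N=2^{m+1}$ and by \eqref{bes}, the series
converges absolutely in $V_n$. Its sum is continuous on $\T^{n+1}$, and by
\eqref{lag} it equals $\dg^n\f$ wherever the variables are distinct. $\bl$

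\medskip

The proof in \cite{Pe3} works with the smaller space
$C_A\hat\otimes\cdots\hat\otimes C_A$. We shall not need factors from $C_A$,
because only polynomials will be differentiated directly.

\section{\bf Derivatives in the operator norm}

Let $T$ and $R$ be contractions on $\h$, let $T_t$ be defined by \eqref{Tt},
and let $\E_t$ be the semi-spectral measure of $T_t$. Derivatives at $t=0$ and
$t=1$ are one-sided. The following is Theorem 5.3 of \cite{Pe3}, together with
continuity of the derivatives and an explicit bound. The cases $n=1$ and $n=2$
are Theorems 5.1 and 5.2 there.

\begin{thm}\label{main}
Let $n\ge1$ and $\f\in(B^n_{\infty1})_+$. Then $t\mapsto\f(T_t)$ is $n$ times
continuously differentiable on $[0,1]$ in the operator norm, and
\begin{equation}\label{fla}
\frac{d^n}{dt^n}\f(T_t)=n!\int\!\cdots\!\int(\dg^n\f)(\z_0,\dots,\z_n)\,
d\E_t(\z_0)\,(R-T)\cdots(R-T)\,d\E_t(\z_n).
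\end{equation}
The norm of this operator is at most
$(2+2e)^n\|\f\|_{B^n_{\infty1}}\|R-T\|^n$.
\end{thm}

\Pf Put $Q=R-T$. For $\Phi\in V_k$, let $J_{k,t}(\Phi)$ be the integral
\eqref{moi} with $\E=\E_t$ and $Q_1=\cdots=Q_k=Q$. The coefficient of $s^k$ in
$T_{t+s}^d=(T_t+sQ)^d$ is
$$
\sum_{d_0+\cdots+d_k=d-k}T_t^{d_0}QT_t^{d_1}\cdots QT_t^{d_k},
$$
which equals $J_{k,t}(\dg^kz^d)$ by \eqref{mon}. Therefore
\begin{equation}\label{pol}
\frac{d^k}{dt^k}p(T_t)=k!\,J_{k,t}(\dg^kp)
\end{equation}
for every polynomial $p$ and every $k\ge0$. Lemma \ref{def} and Theorem
\ref{ber} now give
\begin{equation}\label{est}
\left\|\frac{d^k}{dt^k}\f_m(T_t)\right\|
\le(2+2e)^k\|Q\|^k\,2^{mk}\|\f_m\|_\infty,\qquad 0\le t\le1.
\end{equation}
By \eqref{bes}, these bounds are summable in $m$ for $0\le k\le n$. Thus the
series $\f(T_t)=\sum_m\f_m(T_t)$ and its termwise derivatives of order at most
$n$ converge in norm, uniformly on $[0,1]$. Hence $\f(T_t)$ is $n$ times
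continuously differentiable, and
$$
\frac{d^n}{dt^n}\f(T_t)=n!\sum_{m\ge0}J_{n,t}(\dg^n\f_m)=n!\,J_{n,t}(\dg^n\f),
$$
where the last step uses Corollary \ref{ten} and the continuity of $J_{n,t}$
on $V_n$. This is \eqref{fla}. The bound follows by summing \eqref{est} with
$k=n$. $\bl$

\section{\bf Derivatives in the Hilbert--Schmidt norm}

If $Q$ lies in the Hilbert--Schmidt class $\bS_2$, the double operator
integral makes sense for every $\Phi\in C(\T^2)$. In the notation of \S\,2.4,
the maps $L:X\mapsto UX$ and $M:X\mapsto XU$ are commuting unitary operators
on $\bS_2(\K)$, and one sets
$$
\iint\Phi\,d\E\,Q\,d\E=P_\h\big(\Phi(L,M)(QP_\h)\big)\big|\h.
$$
This agrees with \eqref{moi} for polynomials $\Phi$. By the spectral theorem,
\begin{equation}\label{S2}
\Big\|\iint\Phi\,d\E\,Q\,d\E\Big\|_{\bS_2}
\le\max_{\T^2}|\Phi|\cdot\|Q\|_{\bS_2}.
\end{equation}
The next result contains Theorem 6.1 of \cite{Pe3}, and like that theorem it
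is proved by approximation.

\begin{thm}
Let $\f$ be analytic in the unit disk with $\f'\in C_A$, and let $T$ and $R$
be contractions with $R-T\in\bS_2$. Then $t\mapsto\f(T_t)-\f(T)$ is a
continuously differentiable function from $[0,1]$ to $\bS_2$, and \eqref{fla}
holds with $n=1$.
\end{thm}

\Pf Choose polynomials $p_m$ such that $p_m\to\f$ and $p_m'\to\f'$ uniformly
in the closed disk. Since
$(\dg\f)(\z_0,\z_1)=\int_0^1\f'(s\z_0+(1-s)\z_1)\,ds$, and similarly for
$p_m$, we have $\dg p_m\to\dg\f$ uniformly on $\T^2$. Each
$F_m(t)=p_m(T_t)-p_m(T)$ is a polynomial in $t$ with coefficients in $\bS_2$,
and $F_m(0)=0$. By \eqref{pol} and \eqref{S2}, the derivatives $F_m'(t)$
converge in $\bS_2$, uniformly in $t$, to
$\iint\dg\f\,d\E_t\,(R-T)\,d\E_t$. So $F_m$ converges in $C^1([0,1],\bS_2)$,
and its limit is $\f(T_t)-\f(T)$ by von Neumann's inequality. $\bl$

\end{document}
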